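\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\K{{\mathbb K}}
\newcommand\g{\mathfrak{g}}
\newcommand\n{\mathfrak{n}}
\newcommand\s{\mathfrak{s}}
\newcommand\fa{\mathfrak{a}}
\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\G{\mathcal{G}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Nn{\mathcal{N}}
\renewcommand\l{\lambda}
\newcommand\p{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[Polynomial differential invariants and the Kundt conjecture]{Separation by polynomial differential invariants and the Kundt conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

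\begin{abstract}
The Hilbert--Mumford criterion explains when polynomial invariants fail to separate orbits. We prove a differential counterpart for geometric structures with a reductive structure group and a connection. For each type of structure there is a finite list of polynomial relative differential invariants such that, near a generic point, every structure either is rigid with respect to this list or carries a filtration parallel along a totally geodesic foliation. For Lorentzian metrics this proves the Kundt conjecture, and the conjecture on spaces with constant scalar invariants, in all dimensions. In dimension $n$ the Lorentzian alternative is decided by $n$ covariant derivatives of the curvature, and $n-3$ do not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

Classical invariant theory rests on two results going back to Hilbert \cite{PV}. The polynomial invariants of a reductive group are finitely generated. The vectors that these invariants fail to distinguish can be found with the help of one-parameter subgroups.

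For differential invariants the first result is by now well understood. Rational invariants obey the global Lie--Tresse theorem of Kruglikov and Lychagin \cite{KL}. Kruglikov and Schneider \cite{KS} showed that polynomial relative invariants are finitely generated after localization, and in general not without it.

Localization discards the structures on which the denominators vanish, but the equivalence problem concerns those structures too. This paper is about the counterpart of the second result: which geometric structures are determined by their polynomial differential invariants?

\subsection{Scalar polynomial invariants of Lorentzian metrics}\label{S1.1}

The scalar polynomial invariants (SPI) of a metric are the polynomials in complete contractions of $R,\nabla R,\nabla^2R,\dots$ They all vanish for a plane wave, so they do not determine a Lorentzian metric in general.

Let $\ell$ be a null line. Take a null frame $e_+,e_1,\dots,e_{n-2},e_-$ with $e_+\in\ell$, and let $\l$ be the boost with eigenvalues $1,0,\dots,0,-1$. We call eigenvalues of $\l$ on tensors {\em weights}; they are opposite to the boost weights used in relativity. A tensor is {\em nonnegative} for $\ell$, or of aligned type II, if it has no components of negative weight.

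A null line field $\ell$ is {\em Kundt} if $\nabla_X\ell\subset\ell$ for all $X\in\ell^\perp$. The metric is {\em degenerate Kundt} if all $\nabla^kR$ are nonnegative for some Kundt line field. By \cite{CHPP} it is enough to require this for $k=0,1$, and the metric is then locally
\begin{equation}\label{Kundt}
g=2du\,(dv+H\,du+A_i\,dx^i)+g_{ij}(u,x)\,dx^idx^j,\qquad \p_v^3H=\p_v^2A_i=0 .
\end{equation}
Its SPI depend only on $g_{ij}$, $\p_v^2H$ and $\p_vA_i$. The remaining coefficients can be deformed freely without changing any SPI \cite{CHP3,CHP4}.

The {\em Kundt conjecture} of Coley, Hervik and Pelavas \cite{CHP3,CHP4} says that these are the only Lorentzian metrics not characterized by their SPI. We use their notion of characterization ($\mathcal I$-nondegeneracy) in the following local form.

\begin{definition}\label{rigid}
A structure $\G$ on $U$ is {\em rigid} with respect to a set of invariants if the following holds. Let $\G_t$, $0\le t\le1$, be a family, continuous in the $C^\infty$ topology, with $\G_0=\G$, for which these invariants do not depend on $t$. Then for each $t$ the germs of $\G_t$ and $\G$ are isomorphic at all points of an open dense subset of $U$.
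\end{definition}

The conjecture is known for $n\le4$ \cite{CHP3,AW}. In all dimensions it is known for metrics with vanishing SPI \cite{CMPP} and for metrics with boost isotropy \cite{MCWH}. Hervik \cite{H1} brought the Hilbert--Mumford criterion into the subject and showed that an exceptional metric is of aligned type II at each point. Aadne and Wylleman \cite{AW} derived the Kundt property from this under a genericity assumption, or when the trace-free Ricci tensor or the Weyl tensor has type III or N. The statement is quoted in \cite[\S5.4]{KS}, but we know of no earlier proof for $n>4$.

\begin{theorem}\label{Th1}
Let $(M,g)$ be a smooth Lorentzian manifold of dimension $n\ge3$. Every point of an open dense subset has a neighbourhood $U$ on which exactly one of the following holds.
\begin{itemize}
\item[(a)] The metric is degenerate Kundt.
\item[(b)] At no point of $U$ are $R,\nabla R,\dots,\nabla^nR$ nonnegative for a common null line.
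\end{itemize}
In case {\rm(b)} the metric is rigid on $U$ with respect to a finite list of SPI depending only on $n$. The theorem becomes false if $\nabla^nR$ is replaced by $\nabla^{n-3}R$.
\end{theorem}

For $n=3,4$ three derivatives suffice \cite{AW}. The last claim shows that no bound independent of the dimension exists.

\subsection{Reductive geometries and relative invariants}\label{S1.2}

The phenomenon is not specific to Lorentzian metrics. Let $G$ be the group of real points of a reductive algebraic group, and let $V,\Phi$ be rational $G$-modules. A {\em geometry of type $(G,V,\Phi)$} on $M$ consists of
\begin{itemize}
\item a principal $G$-bundle $P\to M$ with a soldering form $\theta$, which identifies $TM$ with $P\times_GV$;
\item a principal connection $\omega$;
\item a section $\phi$ of $P\times_G\Phi$.
\end{itemize}
Examples are metrics of any signature, with or without tensor, spinor and gauge fields, and affine or symplectic connections. The torsion, the curvature, $\phi$ and their covariant derivatives up to order $k$ form an equivariant map
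\[
\tau^k:P\to W^k
\]
to a $G$-module $W^k$.

Fix a group of real characters of $G$, and let $N\subset G$ be their common kernel, with Lie algebra $\n$. The algebra $\R[W^k]^N$ is spanned by semi-invariants whose characters lie in this group. Composing them with $\tau^k$ gives polynomial relative differential invariants. For $N=G=O(p,q)$ these are the SPI. For affine connections and $N=SL(n,\R)$ they are the scalar densities.

An element $\l\in\n$ is {\em hyperbolic} if it is tangent to a real split torus of $N$. It grades every $G$-module, $W=\bigoplus W_j$, by its eigenvalues, which we again call weights. Vectors in $W_{\ge0}$ are {\em nonnegative}. The filtrations $W_{\ge j}$ are preserved by a parabolic subgroup $G_\l$ with Lie algebra $\g_{\ge0}$. A vector is {\em stable} if it is not nonnegative for any hyperbolic $\l\ne0$.

\begin{definition}\label{KS}
A {\em Kundt structure} of type $\l\neq0$ is a reduction $Q\subset P$ to $G_\l$ such that
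\begin{itemize}
\item[(K1)] parallel transport along curves tangent to $F_0=Q\times_{G_\l}V_{\ge0}$ preserves $Q$;
\item[(K2)] $\tau^k(Q)\subset W^k_{\ge0}$ for all $k$.
\end{itemize}
\end{definition}

Conditions (K1) and (K2) imply that each $F_j=Q\times_{G_\l}V_{\ge j}$ with $j\ge0$ is integrable, with totally geodesic leaves. For a metric, the union of the $F_j$ with $j>0$ is a nonzero totally null distribution, and $F_0$ is its orthogonal complement. A Lorentzian metric has a Kundt structure if and only if it is degenerate Kundt.

\begin{theorem}\label{Th2}
There is an integer $k_0$, depending only on $(G,N,V,\Phi)$, with the following property. For any smooth geometry of this type, every point of an open dense subset has a neighbourhood $U$ on which exactly one of the following holds.
\begin{itemize}
\item[(a)] The geometry has a Kundt structure.
\item[(b)] All values of $\tau^{k_0}$ over $U$ are stable.
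\end{itemize}
In case {\rm(b)} the geometry is rigid on $U$ with respect to any finite generating set of $\R[W^{k_0}]^N$.
\end{theorem}

Thus one finite list of polynomial invariants, with no localization, serves for all geometries of a given type outside a geometrically described class. In non-Lorentzian signature the closest results we know are the classification of neutral four-manifolds with vanishing SPI \cite{H2}, and the constructions of \cite{HHY}, where the extension of a boost to a neighbourhood is an assumption.

\subsection{Spaces with constant invariants}\label{S1.3}

A Riemannian metric with constant SPI is locally homogeneous \cite{PTV}. It was conjectured in \cite{CHP1} that a Lorentzian metric with constant SPI is locally homogeneous or Kundt. This was proved for $n=3,4$ in \cite{CHP2}.

\begin{theorem}\label{Th3}
Near every point of an open dense subset, a pseudo-Riemannian metric with constant SPI is locally homogeneous or has a Kundt structure. In particular, in Lorentzian signature and any dimension it is locally homogeneous or degenerate Kundt.
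\end{theorem}

\begin{remark}
The restriction to an open dense set in Theorems \ref{Th1} and \ref{Th2} is unavoidable, since a plane wave can be glued to a generic metric through a flat region. Rigidity cannot be improved to uniqueness: the Einstein universe $\R\times S^3$ and $dS_3\times\R$ have the same SPI.
\end{remark}

\subsection*{Structure of the paper}

Section \ref{S2} contains the algebraic facts on stability. Section \ref{S3} collects the differential tools. Theorems \ref{Th2} and \ref{Th3} are proved in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{Th1} by a separate argument with $\mathfrak{sl}_2$-modules, which gives the explicit order.

Besides Hervik's use of the Hilbert--Mumford criterion, one idea has an antecedent. Totally geodesic lightlike hypersurfaces arise from non-proper actions in Zeghib's work on Lorentzian isometry groups \cite{Z}. Here non-stable jets take the place of isometries.

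\section{Stable vectors and aligned null lines}\label{S2}

\subsection{Reductive groups}

Let $\fa$ be the Lie algebra of a maximal split torus of $N$, and $\fa^+$ a closed Weyl chamber. Every hyperbolic element is $N$-conjugate to an element of $\fa^+$. By the Iwasawa decomposition there is a compact set $C\subset G$ with
\begin{equation}\label{Iwa}
G=C\cdot G_\l\quad\text{for all }\l\in\fa^+.
\end{equation}
We call $\l$ {\em integral} if it is the derivative of a real cocharacter. Two real cocharacters that are conjugate under the complex identity component of $N$ are conjugate under $N$. Indeed, both can be made dominant, and a conjugacy class has only one dominant member.

We use the Hilbert--Mumford criterion in Kempf's rational form.

\begin{theorem*}[Kempf \cite{Ke}]
Let a reductive group act linearly on $W$ over a perfect field $\K$, and let $w\in W(\K)$. If the orbit of $w$ over $\bar\K$ is not closed, then there is a nontrivial cocharacter $\mu$, defined over $\K$, such that $\lim_{s\to0}\mu(s)w$ exists.
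\end{theorem*}

Recall also that invariants separate closed complex orbits \cite{PV}, and that the real points of a complex orbit split into finitely many open and closed real orbits \cite{BH}.

\begin{lemma}\label{stable}
Let $W$ be a real $G$-module and $w\in W$.
\begin{itemize}
\item[(1)] The stable vectors form an open set.
\item[(2)] If $w$ is stable, then $Nw$ is open and closed in the level set of $\R[W]^N$ through $w$.
\item[(3)] If $w$ is not stable and its complex $N$-orbit is closed, then $w$ is annihilated by a nonzero integral hyperbolic element.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Only finitely many subspaces $W_{\ge0}$ arise from $\l\in\fa^+\setminus0$. By \eqref{Iwa} the non-stable set is the union of their $C$-translates, so it is closed.

(2) By Kempf's theorem stable vectors have closed complex orbits. Hence all stable vectors in the level set lie in the complex orbit of $w$. The real orbit is open and closed among its real points, and the claim follows from (1).

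(3) The $\l\in\fa$ for which a given vector is nonnegative form a rational polyhedral cone. So $w$ is nonnegative for some integral $\l\neq0$. Its weight zero part is a limit of points of the closed set $Nw$, hence lies in $Nw$. Therefore a conjugate of $\l$ annihilates $w$.
\end{proof}

\subsection{The Lorentz group}\label{S2.2}

For $G=N=O(1,n-1)$ the chamber $\fa^+$ is generated by the boost $\l$. We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_{\pm1}=e_\pm\wedge V_0$. For $0\ne a\in V_0$ the elements $\l$ and $e_\pm\wedge a$ span a copy of $\mathfrak{sl}_2$. In any finite-dimensional module over it:
\begin{itemize}
\item a vector of weight $0$ that is killed by one of $e_\pm\wedge a$ is invariant;
\item $e_-\wedge a$ is injective on vectors of positive weight;
\item the image of $e_-\wedge a$ contains no nonzero invariant vector.
\end{itemize}

Let $\Q(w)$ be the set of null lines for which $w$ is nonnegative. Thus $w$ is stable if and only if $\Q(w)=\emptyset$. The following description is essentially known in the theory of null alignment.

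\begin{lemma}\label{sphere}
If $\Q(w)$ has more than one element, then it consists of all null lines in a Lorentzian subspace $L$ with $\dim L\ge2$. In any null frame with $e_\pm\in L$ we have $w\in W_0$, and the annihilator of $w$ in $\g_{-1}$ is $e_-\wedge(L\cap V_0)$.
\end{lemma}

\begin{proof}
Take $e_\pm$ along two lines of $\Q(w)$. Then $w\in W_{\ge0}\cap W_{\le0}=W_0$. Put
\[
A=\{a\in V_0:(e_+\wedge a)w=0\},\qquad L=\langle e_+,e_-\rangle\oplus A .
\]
Every null line other than $\langle e_+\rangle$ is spanned by $\exp(e_+\wedge a)e_-$ for a unique $a\in V_0$. By the first step it lies in $\Q(w)$ if and only if $\exp(-e_+\wedge a)w\in W_0$, that is, $a\in A$. This is also the condition for it to lie in $L$. So $L$ is the span of $\Q(w)$ and does not depend on the two chosen lines. The last claim follows from the first $\mathfrak{sl}_2$ fact above.
\end{proof}

\section{Jets of geometries and invariant submanifolds}\label{S3}

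\subsection{Cartan's equivalence theorem}

Let $B_X$, $X\in V$, be the standard horizontal vector fields on $P$, and $\xi^\#$, $\xi\in\g$, the vertical ones. With $\Theta$ and $R$ the torsion and the curvature, we have
\begin{equation}\label{str}
[B_X,B_Y]=-B_{\Theta(X,Y)}-R(X,Y)^\#,\qquad [\xi^\#,B_X]=B_{\xi X},\qquad[\xi^\#,\eta^\#]=[\xi,\eta]^\#.
\end{equation}
Moreover $\xi^\#\tau^k=-\xi\tau^k$, and $B_X\tau^k=\nabla_X\tau^k$ is obtained by contracting components of $\tau^{k+1}$ with $X$.

Fix $k>\dim P$. Call $x\in M$ {\em regular} if the ranks of $\tau^0,\dots,\tau^k$ are constant near the fibre $P_x$. Regular points form an open dense set. Near such a point two consecutive ranks coincide, so all $\tau^j$ are locally functions of $\tau^{k-1}$. In particular,
\begin{equation}\label{stab}
\text{the annihilator of $\tau^j(u)$ in $\g$ is the same for all $j\ge k$}\qquad(u\in P_x).
\end{equation}

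Cartan's theorem on coframes \cite[Ch.~14]{O} applies to $(\theta,\omega)$ and says the following. Let $u,u'$ be frames of two geometries over regular points, with the same value of $\tau^k$. Suppose that the two maps $\tau^k$ send small neighbourhoods of $u$ and $u'$ onto the same germ of a submanifold. Then a local isomorphism takes $u$ to $u'$.

\subsection{Integration of aligned frames}

For a hyperbolic $\l$ put
\[
\Q_\l^k=\{u\in P:\tau^k(u)\in W^k_{\ge0}\},\qquad \Q_\l=\bigcap_k\Q_\l^k .
\]
These sets are closed and $G_\l$-invariant. By \eqref{Iwa} their projections to $M$ are closed. Let $\D$ be the space of vector fields $B_X+\xi^\#$ with $X\in V_{\ge0}$ and $\xi\in\g_{\ge0}$.

\begin{lemma}\label{integr}
Let $Z\subset\Q_\l^0$ be a nonempty submanifold such that $Z\to M$ is a submersion and all fields in $\D$ are tangent to $Z$. Then over some nonempty open set there is a $G_\l$-reduction $Q\subset Z\cdot G_\l$ satisfying {\rm(K1)}.
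\end{lemma}

\begin{proof}
On $Z$ the torsion and the curvature are nonnegative. By \eqref{str}, $\D$ spans an involutive distribution on $Z$.

Take $u\in Z$. Choose a submanifold $\Sigma\subset Z$ through $u$, of dimension $\dim V_{<0}$, whose tangent space projects onto a complement of $u(V_{\ge0})$. The union $Q'$ of the local leaves through $\Sigma$ is a submanifold of dimension $\dim M+\dim\g_{\ge0}$. It is tangent to $\D$ and submerses to $M$, so its fibres are open pieces of $G_\l$-orbits.

Let $Q$ be the $G_\l$-saturation of a local section of $Q'$. Since $G_\l$ preserves $\D$, the fields $B_X$ with $X\in V_{\ge0}$ are tangent to $Q$. This is (K1).
\end{proof}

\subsection{Generic points}\label{S3.3}

We need two ways of passing from pointwise to local statements.

\begin{lemma}\label{select}
Let $f:U\to\R^a$ be smooth and let $S\subset\R^a\times\R^b$ be semialgebraic, with nonempty fibre over each $f(x)$. Then near every point of an open dense subset of $U$ there is a smooth map $h$ with $(f(x),h(x))\in S$.
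\end{lemma}

\begin{proof}
The projection of $S$ is a finite union of locally closed submanifolds, over each of which $S$ has a smooth section \cite{BCR}. Their preimages under $f$ are locally closed and cover $U$. Hence the union of the interiors of these preimages is dense.
\end{proof}

Choose a chart $U$ and a section $\sigma$ of $P$ over it, so that $P|_U=U\times G$. The geometry is then given by finitely many functions $y$: the coefficients of $\sigma^*\theta$, of its inverse, of $\sigma^*\omega$ and of $\phi$. The components of
\[
t^k=\tau^k\circ\sigma
\]
are universal differential polynomials in $y$. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Ko}, radical differential ideals in the ring $\R\{y\}$ of differential polynomials satisfy the ascending chain condition.

\begin{lemma}\label{domain}
After replacing $U$ by a nonempty open subset, the image $\A$ of $\R\{y\}$ in $C^\infty(U)$ is a domain, and every nonzero element of $\A$ has a nowhere dense zero set.
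\end{lemma}

\begin{proof}
The differential polynomials vanishing on a given open subset form a radical differential ideal. Choose a nonempty open subset for which this ideal is maximal. A differential polynomial that vanishes on a smaller nonempty open set then vanishes on the whole subset. Both claims follow.
\end{proof}

The conclusion persists, with the same ring $\A$, when $U$ is shrunk further. We write $\K$ for the field of fractions of $\A$. The components of all $\tau^k$ lie in $\A[G]=\A\otimes\R[G]$. The fields $B_X$ and $\xi^\#$ are derivations of this ring, and they extend to $\K[G]$.

\section{The Hilbert--Mumford criterion for differential invariants}\label{S4}

\subsection{Stable geometries are rigid}

\begin{prop}\label{Prig}
Let $k>\dim P$, and suppose that all values of $\tau^k$ over $U$ are stable. Then the geometry is rigid on $U$ with respect to any generating set of $\R[W^k]^N$.
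\end{prop}

\begin{proof}
Let $\G_t$ be a family as in Definition \ref{rigid}, realized on a fixed bundle $P$. For $u\in P$ the path $t\mapsto\tau^k(\G_t)(u)$ lies in one level set of the invariants. By Lemma \ref{stable}(2) it stays in the orbit $N\tau^k(\G)(u)$.

Fix $t$. By Lemma \ref{select}, near every point of an open dense set there is a smooth bundle automorphism $\Psi$, covering the identity, with
\[
\tau^k(\G_t)\circ\Psi=\tau^k(\G).
\]
So the two geometries have the same regular points there, and the images of their maps $\tau^k$ agree locally. Cartan's theorem gives an isomorphism of their germs at each such regular point.
\end{proof}

\subsection{A uniform order and a constant type}

Non-stability gives a hyperbolic element at each point and in each order separately. We now find one element that serves for all orders on an open set.

\begin{prop}\label{Ptype}
There is $k_0>\dim P$, depending only on $(G,N,V,\Phi)$, with the following property. Suppose that no value of $\tau^{k_0}$ over a nonempty open set $U$ is stable. Then for some $\l\in\fa^+\setminus0$ the set $\Q_\l$ meets every fibre over a nonempty open subset of $U$.
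\end{prop}

\begin{proof}
Step 1: the choice of $k_0$.

For $0\le d\le\dim N$ let $\Nn^k_d\subset W^k\otimes\C$ be the set of vectors whose complex $N$-orbit closure contains an orbit of dimension $<d$. It has the form $\pi^{-1}\pi(Y)$, where $\pi$ is the quotient morphism and $Y$ is the closed invariant set of vectors with orbit dimension $<d$. Hence it is Zariski closed, and it is defined over $\R$. The projection $W^{k+1}\to W^k$ maps $\Nn^{k+1}_d$ into $\Nn^k_d$. A vector with orbit dimension $d$ lies in $\Nn_d^k$ if and only if its orbit is not closed.

The conditions $t^j\in\Nn^j_d$, $j\le k$, generate a radical differential ideal in $\R\{y\}$, and these ideals increase with $k$. Choose $k_0>\dim P$ beyond which they are constant for every $d$. Then for any smooth geometry on any chart,
\begin{equation}\label{allk}
t^{k_0}(x)\in\Nn^{k_0}_d\ \text{ for all }x\quad\Longrightarrow\quad t^k(x)\in\Nn^k_d\ \text{ for all $x$ and all $k$}.
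\end{equation}

Now shrink $U$ so that it consists of regular points, Lemma \ref{domain} holds, and the orbit of $t^{k_0}(x)$ has constant dimension $d$. By \eqref{stab} the orbit of $t^k(x)$ has dimension $d$ for all $k\ge k_0$.

\smallskip
Step 2: closed orbits.

Suppose that $t^{k_0}(x)\notin\Nn^{k_0}_d$ at some point. Shrinking $U$, we may assume this at all points, so the complex orbits are closed. By Lemma \ref{stable}(3), each $t^{k_0}(x)$ is annihilated by a nonzero integral hyperbolic element. By \eqref{stab} this element annihilates all $t^k(x)$.

Thus $U$ is covered by the projections of the sets $\Q_\l$ with $\l\in\fa^+\setminus0$ integral. These are countably many closed sets. By Baire's theorem one of them has an interior point.

\smallskip
Step 3: non-closed orbits.

Otherwise \eqref{allk} applies. For each $k\ge k_0$ consider $t^k$ as a point of $W^k(\K)$. It lies in $\Nn_d^k$ and has orbit dimension $d$, so its orbit is not closed. Kempf's theorem gives a nontrivial cocharacter $\mu_k$ of $N$, defined over $\K$, for which $t^k$ is nonnegative.

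On the open dense set where the denominators of $\mu_k$ do not vanish, it specializes to real cocharacters $\mu_k(x)$ for which $t^k(x)$ is nonnegative. Over $\bar\K$ the cocharacter $\mu_k$ is conjugate, under the identity component, to a constant one. Its derivative therefore lies in one closed adjoint orbit defined over $\C$, and so do the derivatives of all $\mu_k(x)$. Hence these are $N$-conjugate to a single $\l_k\in\fa^+\setminus0$. The projection of $\Q^k_{\l_k}$ is dense and closed in $U$, so it is all of $U$.

Rescale the $\l_k$ to unit length, and pass to a subsequence converging to some $\l\in\fa^+\setminus0$. Given $x\in U$, use \eqref{Iwa} to choose $u_k\in\sigma(x)C\cap\Q^k_{\l_k}$. Let $u$ be a limit point of the $u_k$.

Suppose that some $\tau^j(u)$ has a nonzero component of $\fa$-weight $\chi$ with $\chi(\l)<0$. For suitable large $k$ the same component of $\tau^j(u_k)$ is nonzero and $\chi(\l_k)<0$. This contradicts $u_k\in\Q^k_{\l_k}$. Thus $u\in\Q_\l$.
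\end{proof}

\subsection{Construction of the Kundt structure}

\begin{prop}\label{PKundt}
If $\l\neq0$ and $\Q_\l$ meets every fibre over a nonempty open set $U$, then there is a Kundt structure of type $\l$ over a nonempty open subset of $U$.
\end{prop}

\begin{proof}
Shrink $U$ as in Lemma \ref{domain}. Let $J\subset\K[G]$ be the ideal generated by the components of negative weight of all $\tau^k$.

The key observation is that $\D$ preserves $J$. Indeed, let $X\in V_i$ with $i\ge0$. Applying $B_X$ to a component of $\tau^k$ of weight $j<0$ gives a linear combination of components of $\tau^{k+1}$ of weight $j-i<0$. Likewise, for $\xi\in\g_i$ with $i\ge0$, applying $\xi^\#$ gives components of $\tau^k$ of weight $j-i$.

Let $J_0=\sqrt J$, and let $J_{i+1}$ be the radical ideal of the singular locus of the variety defined by $J_i$. This chain reaches the unit ideal after finitely many steps. All $J_i$ are preserved by $\D$, by the following theorem of Seidenberg \cite{Se}: a derivation $D$ of an algebra $S$ of finite type over a field of characteristic zero preserves the nilradical and the radical ideal of the singular locus. The derivation need not be linear over the field, because the statement follows from the fact that $e^{sD}$ is an automorphism of $S[[s]]$.

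Choose generators of the $J_i$ in $\A[G]$. The following properties involve finitely many identities, so they hold over $\A[1/a]$ for a single nonzero $a\in\A$:
\begin{itemize}
\item a power of each generator of $J_0$ is a combination of components of negative weight;
\item $J_i\subset J_{i+1}$ and $\D J_i\subset J_i$;
\item the locus of $J_i$ is smooth over the base outside the locus of $J_{i+1}$.
\end{itemize}
Replace $U$ by $\{a\ne0\}$, and let $Z_i\subset U\times G$ be the real zero set of the generators of $J_i$. By the Jacobian criterion, each component of $Z_i\setminus Z_{i+1}$ is a submanifold that submerses to $U$. The fields of $\D$ are tangent to it. Since $Z_0$ contains $\Q_\l|_U\ne\emptyset$, there is at least one such component $Z$.

Let $f$ be any component of negative weight. For some nonzero $a_f\in\A$, the product $a_ff$ is an $\A[G]$-combination of the generators of $J_0$. So $f$ vanishes on the part of $Z$ lying over the dense set $\{a_f\ne0\}$. As $Z\to U$ is a submersion, $f$ vanishes on all of $Z$.

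Therefore $Z\subset\Q_\l$. Lemma \ref{integr} gives a reduction $Q\subset\Q_\l$ satisfying (K1), and the inclusion is (K2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Take $k_0$ from Proposition \ref{Ptype}. Condition (K2) excludes stability, so (a) and (b) cannot both hold. The set of points over which $\tau^{k_0}$ is stable is open by Lemma \ref{stable}(1). By Propositions \ref{Ptype} and \ref{PKundt}, every nonempty open set disjoint from it contains a nonempty open set with a Kundt structure. This proves the dichotomy.

Rigidity is Proposition \ref{Prig}. The algebra $\R[W^{k_0}]^N$ is finitely generated because $N$ is reductive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Apply Theorem \ref{Th2} with $N=G=O(p,q)$, and suppose that (b) holds on a connected $U$. The map $t^{k_0}$ takes values in one level set of the invariants. By Lemma \ref{stable}(2), $\tau^{k_0}$ maps $P|_U$ onto a single orbit.

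All points of $U$ are then regular, and any two of them carry frames with the same value of $\tau^{k_0}$. Cartan's theorem gives a local isometry between these frames, as in Singer's theorem \cite{Si}.
\end{proof}

\section{Lorentzian metrics: the order of the criterion}\label{S5}

Now let $G=O(1,n-1)$ and $\tau^k=(R,\dots,\nabla^kR)$. We work in a local null frame field, with $\ell=\langle e_+\rangle$, and regard tensor fields as functions with values in $G$-modules. Subscripts denote weight components. The connection form is $\omega=\omega_{-1}+\omega_0+\omega_1$, and
\begin{equation}\label{nabla}
\nabla_XS=X(S)+\omega(X)S .
\end{equation}
The line field $\ell$ is Kundt if and only if $\omega_{-1}$ vanishes on $\ell^\perp$. The form $\omega_{-1}$ is unchanged by null rotations $\exp\nu$ of the frame, where $\nu$ is a function with values in $\g_1$.

If $S$ and $\nabla S$ are nonnegative, the weight $-1$ part of \eqref{nabla} gives
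\begin{equation}\label{first}
\omega_{-1}(X)\,S_0=0\qquad\text{for all }X\in\ell^\perp .
\end{equation}

\subsection{Non-Kundt directions}

Equation \eqref{first} says nothing when $S_0$ has a large stabilizer. The next lemma deals with this case by constraining the components of positive weight.

\begin{lemma}\label{key}
Let $X\in\ell^\perp$ be a vector field such that $\xi=\omega_{-1}(X)$ is a nowhere vanishing multiple of $e_-\wedge e_1$. Let $S$, $\nabla S$ and $\nabla^2S$ be nonnegative. Then:
\begin{itemize}
\item[(1)] $S_1\in\g_1S_0$ at every point;
\item[(2)] if $S_1$ and $(\nabla S)_1$ vanish identically, then so does $S_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the module in which $S$ takes values, and let $\s\simeq\mathfrak{sl}_2$ be spanned by $\l$ and $e_\pm\wedge e_1$. Apply \eqref{first} to $S$ and to $\nabla S$. By \S\ref{S2.2}, both $S_0$ and the linear map $B=(\nabla S)_0:V\to W$ are $\s$-invariant at every point. Consequently $X(S_0)$ is $\s$-invariant too.

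Fix a point. The subspace $\g S_0\subset W$ is an $\s$-submodule; let $\pi:W\to W/\g S_0$ be the projection. By \eqref{nabla},
\[
B(e_-)=\omega_{-1}(e_-)S_0\in\g S_0 .
\]
So the equivariant map $\pi B$ vanishes on the irreducible submodule $\langle e_+,e_1,e_-\rangle$ of $V$. The complementary submodule is trivial. Hence all values of $\pi B$ are $\s$-invariant.

Write $X=X_0+c\,e_+$ with $X_0\in V_0$. The weight $0$ part of \eqref{nabla} reads
\[
B(X_0)=X(S_0)+\omega_0(X)S_0+\xi S_1 .
\]
Thus $\xi\,\pi S_1$ is $\s$-invariant. By \S\ref{S2.2} it is zero, and then $\pi S_1=0$. This proves (1).

Under the assumptions of (2), the weight $1$ part of \eqref{nabla} reads
\[
c\,B(e_+)=\omega_1(X)S_0+\xi S_2 .
\]
Applying $\pi$ gives $\xi\,\pi S_2=0$, hence $S_2\in\g S_0$. But $\g S_0$ has no component of weight $2$.
\end{proof}

\subsection{Proof of the Kundt conjecture}

\begin{proof}[Proof of Theorem \ref{Th1}]
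Write $\Q^j(x)$ for the set of null lines at $x$ for which $\tau^j$ is nonnegative. Condition (b) says that $\tau^n$ is stable. It is an open condition and it excludes (a). It implies stability in all higher orders, so Proposition \ref{Prig} with $k=\frac12n(n+1)+1$ gives rigidity. The last claim of the theorem is Example \ref{Ex} below.

It remains to assume $\Q^n(x)\neq\emptyset$ on a nonempty open set and to show that $g$ is degenerate Kundt on a smaller one. By the result of \cite{CHPP} quoted in \S\ref{S1.1}, it suffices to find a Kundt line field with values in $\Q^1$.

By Lemmas \ref{sphere} and \ref{select}, after shrinking, each $\Q^j$ with $j\le n$ is either a smooth line field or the bundle of null lines in a smooth Lorentzian subbundle $L^j$. Let $k$ be the least index such that $\Q^k$ is a line field or $\Q^k=\Q^{k+1}$.

If $L^0=TM$, then the curvature is constant and $k=0$. So for $k\ge1$ we have $\operatorname{rank}L^0\le n-1$, and the ranks of $L^0,\dots,L^{k-1}$ strictly decrease. Therefore
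\begin{equation}\label{rank}
2\le\operatorname{rank}L^{k-1}\le n-k\qquad\text{if }k\ge1 .
\end{equation}
In particular $k$ exists and $k\le n-2$.

\smallskip
Step 1: $\Q^k=\Q^{k+1}$ is the bundle of null lines in $L^k$.

Let $Z\subset P$ consist of the null frames with $e_+\in L^k$. It is a $G_\l$-invariant submanifold. Take any frame field $\sigma$ with $e_\pm\in L^k$, so that $\tau^k$ has weight $0$. By \eqref{first} and Lemma \ref{sphere}, for $X\in\ell^\perp$ the element $\omega_{-1}(X)$ lies in $\mathfrak{so}(L^k)$.

Hence the horizontal lift $\sigma_*X-\omega(X)^\#$ is tangent to $Z$. Every frame of $Z$ is a $G_\l$-translate of a value of such a $\sigma$, so $\D$ is tangent to $Z$. Lemma \ref{integr} gives a Kundt line field in $\Q^k=\Q^{k+1}\subset\Q^1$.

\smallskip
Step 2: $\Q^k=\{\ell\}$ is a line field, $k\ge1$, and $L^{k-1}$ has rank $2$.

In a frame with $e_+\in\ell$ and $e_-\in L^{k-1}$, apply \eqref{first} to $\tau^{k-1}$. By Lemma \ref{sphere}, $\omega_{-1}$ vanishes on $\ell^\perp$. So $\ell$ is Kundt.

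\smallskip
Step 3: $\Q^k=\{\ell\}$ is a line field, and either $k=0$ or $\operatorname{rank}L^{k-1}\ge3$.

By \eqref{rank} and $n\geq3$ we have $k+3\le n$. Since $\Q^n\ne\emptyset$, the tensor $T=\tau^k$ and its first three covariant derivatives are nonnegative for $\ell$.

Suppose that $\ell$ is not Kundt. After shrinking there are a frame field and a vector field $X$ as in Lemma \ref{key}. If $k\ge1$ we also arrange $e_-\in L^{k-1}$, so that $\tau^{k-1}$ has weight $0$.

Apply Lemma \ref{key}(1) to $S=(T,\nabla T)$. On a smaller open set $S_1=\nu S_0$ for a smooth function $\nu$ with values in $\g_1$. After the null rotation $\exp\nu$ of the frame we have $T_1=0$ and $(\nabla T)_1=0$. Lemma \ref{key}(2), applied to $T$, gives $T_2=0$.

We claim that in the new frame $T$ has no components of weight greater than $2$. For $k=0$ this holds for any curvature tensor. For $k\ge1$ the equation $S_1=\nu S_0$ includes $\nu\,\tau^{k-1}=0$, so $\tau^{k-1}$ still has weight $0$. By \eqref{nabla}, each $\nabla_Y\tau^{k-1}$ has weights in $[-1,1]$. Thus $\nabla\tau^{k-1}$ has weights in $[-2,2]$, which proves the claim.

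Hence $T=T_0$. Then $\langle e_-\rangle$ also belongs to $\Q^k$, a contradiction. So $\ell$ is Kundt.

In Steps 2 and 3 the line field $\ell$ lies in $\Q^n\subset\Q^1$, which finishes the proof.
\end{proof}

\subsection{The order must grow with the dimension}

\begin{example}\label{Ex}
Let $\eta$ be the Minkowski metric on $\R^{1,n-2}$, and let $c(t)$ be a curve in this space with $c',\dots,c^{(n-1)}$ linearly independent. On the open subset of $\R^{1,n-2}(x)\times\R(t)$ where $f>0$, put
\[
g=\eta+f^2dt^2,\qquad f=1+\tfrac12\,\eta(z,z),\qquad z=x-c(t).
\]
Let $m=f^{-1}\p_t$, and identify vectors with covectors. Then
\[
\nabla_{\p_i}\p_j=0,\qquad\nabla_{\p_i}m=0,\qquad\nabla_m\p_i=f^{-1}z_i\,m,\qquad\nabla_mm=-f^{-1}z .
\]
The curvature is a constant multiple of the Kulkarni--Nomizu product of $f^{-1}\eta$ and $m^2$, and
\[
\operatorname{Ric}=-f^{-1}\bigl(g+(n-2)\,m^2\bigr).
\]

For $j\ge1$ the function $\p_t^jf$ differs from $-\eta(z,c^{(j)})$ by a function of $t$. By induction, for $k\geq1$ the tensor $\nabla^kR$ is a sum of tensor products of $\eta,m,z,c',\dots,c^{(k-1)}$, with coefficients depending on $t,f,\p_tf,\dots,\p_t^kf$.

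Choose $c$ and an open set on which the first $n-3$ of the vectors $z,c',c'',\dots$ are independent and span a spacelike subspace. Their orthogonal complement in $\R^{1,n-2}$ is a Lorentzian plane, and its boosts fix $\tau^{n-3}$. So $\Q^{n-3}\ne\emptyset$ on this open set.

However, $g$ is nowhere degenerate Kundt. Suppose that it is, with null line $\ell$. Call a tensor field {\em good} if it and all its covariant derivatives are nonnegative. Good fields are closed under products, contractions and $\nabla$, and smooth functions of good scalars are good. The formula for the Ricci tensor shows that $f$ and $m^2$ are good. Then $m$ is nonnegative, and $\nabla m$ is the contraction of $\nabla(m^2)$ with $m$, so $m$ is good by induction.

It follows that all $\p_t^jf=(fm)^jf$ are good. Their gradients, and $m$ itself, are nonnegative vectors and therefore lie in $\ell^\perp$. Hence $\ell$ is orthogonal to $m$ and to all $c^{(j)}$, $j\ge1$. These vectors span the tangent space, a contradiction.
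\end{example}

\section{Outlook}\label{S6}

\subsection{The converse in higher signature}

In Lorentzian signature the normal form \eqref{Kundt} exhibits the deformations that the invariants miss. For other groups we have proved only that a geometry without a Kundt structure is generically rigid. We do not claim that every Kundt structure can be deformed with fixed invariants. A normal form for Kundt structures of arbitrary type would decide this.

\subsection{The optimal order}

The least order that can be used in Theorem \ref{Th1} lies between $n-2$ and $n$. The constant $k_0$ of Theorem \ref{Th2} comes from the Ritt--Raudenbush theorem, and we give no explicit value for it.

\subsection{Non-reductive structure groups}

Conformal, projective and CR structures have relative invariants in the sense of \cite{KS}, but their structure groups are parabolic, and Kempf's theorem does not apply. The argument of Proposition \ref{PKundt} uses only the structure equations and a grading. The missing ingredient for these geometries is therefore a pointwise criterion.

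\end{document}
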